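\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\title{Schatten-class Hankel Forms on the Dirichlet and Drury--Arveson Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\mathbb C^d$, $d\ge1$. We write $t(z)=1-|z|^2$, and $d\lambda=t^{-d-1}dV$ for the invariant measure. A holomorphic function on $\B$ has an expansion $f=\sum f_n$ in homogeneous polynomials, and its radial derivative is $Rf=\sum nf_n$. For real $a$, let $\HH_a$ be the Hilbert space of holomorphic functions with inner product
$$\langle f,g\rangle_a=\sum_{n\ge0}(n+1)^{d-a}\langle f_n,g_n\rangle_{L^2(\partial\B)}.$$
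Up to equivalence of norms, $\HH_0$ is the Dirichlet space, $\HH_1$ is the Drury--Arveson space, and $\HH_d$ is the Hardy space. For $a>d$ we get the Bergman space of holomorphic functions in $L^2(t^a d\lambda)$.

Given $a\le a'$ and a holomorphic function $b$, the Hankel form on $\HH_a\times\HH_{a'}$ with symbol $b$ is defined on polynomials by
$$H_b(f,g)=\langle fg,b\rangle_{(a+a')/2}.$$
The case of most interest is $a=a'$. When $d=1$, these forms correspond to the weighted Hankel matrices
\begin{equation}\label{matrix}
\big[(j+1)^{\alpha}(k+1)^{\alpha'}c_{j+k}\big]_{j,k\ge0},\qquad a=2\alpha+1,\quad a'=2\alpha'+1 .
\end{equation}
A bounded bilinear form is an operator from one Hilbert space to the dual of another. It belongs to the Schatten class $S_p$ if the singular values of that operator are in $\ell^p$.

For $d=1$, Peller's theorem and its extensions say that $H_b\in S_p$ exactly when $b$ is in the Besov space $B_p$, provided that $a>0$ and $p(1-a)<2$. See Chapter 6 of \cite{Peller}, and also \cite{JP,Semmes}. Bergman spaces of the ball are treated in \cite{JPR}.

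The Dirichlet space is outside this range for every $p$. Arcozzi, Rochberg, Sawyer and Wick characterized its bounded Hankel forms \cite{ARSW10} and its Hilbert--Schmidt ones \cite{ARSW11}. Further results on boundedness are in \cite{BGSW,CF,CO}. We know of no earlier Schatten class criterion on this space for any $p\neq2$. Hankel forms on the Drury--Arveson space have been studied in connection with weak products and invariant subspaces \cite{AHMR,RiSu}. There the Besov condition does not even imply boundedness once $p\ge 2d/(d-1)$.

The same gap appears for the embedding $J_\mu:\HH_a\to L^2(\mu)$ associated with a positive measure $\mu$ on $\B$, and for the integration operator $T_gf=\int_0^zfg'$ on the disk. Luecking \cite{Luecking} found the $S_p$ criterion for embeddings of Hardy and Bergman spaces. For spaces of Dirichlet type the closest earlier work is that of Wu \cite{Wu} and of Pau and Pel\'aez \cite{PP}. The latter characterize $T_g\in S_p$ when $a>0$ and $p(1-a)<4$. They leave open the range $p(1-a)\ge4$ and the Dirichlet space itself, where their necessary and sufficient conditions do not match.

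Our aim is to decide when $H_b$ and $J_\mu$ are in $S_p$ for every dimension $d$, all real $a\le a'$, and every $p\in(1,\infty)$. Informally, the answer is as follows. Fix a large integer $m$ and put
$$d\mu_b=|R^mb|^2\,t^{2m+a}\,d\lambda .$$
To a dyadic Carleson box $\widehat Q$ of size $\ell(Q)$ attach the number $\mu_b(\widehat Q)/\ell(Q)^a$. If $a\ne0$, then $H_b\in S_p$ if and only if these numbers are in $\ell^{p/2}$. On the Dirichlet space one first adds them up along each run of nested boxes whose masses lie between the same two consecutive powers of $2$, and it is these sums that must be in $\ell^{p/2}$.

The plan comes from the paper of Lopatto and Rochberg \cite{LR} on truncated Toeplitz operators. Such an operator is a sum of two parts which may cancel. In their Theorem 5 they find a nest for which one part is upper triangular and the other is lower triangular. Since triangular projection is bounded on $S_p$, they can then recover the parts and study each separately. A Hankel form also has two parts, according to which of $f$ and $g$ has the higher degree. In Section 2 we separate them by the same device and reduce to a form with one variable in a Bergman space (Theorem \ref{half}).

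In Section 3 we characterize the Schatten class embeddings (Theorem \ref{embed}). Triangular projection enters a second time here, to handle the long runs of boxes that occur for the Dirichlet space. In Section 4 we show that $H_b\in S_p$ if and only if $J_{\mu_b}\in S_p$, which gives the main result, Theorem \ref{main}. No criterion for boundedness is needed. The last section states the result for particular spaces and answers the question left by Pau and Pel\'aez.

We do not treat $p\le1$. Remark \ref{endpoint} shows that Theorem \ref{embed} is false for $p=1$.

Throughout, $1<p<\infty$. The constants implied by $\lesssim$ and $\approx$ may depend on $d,a,a',p,m$ and other fixed parameters, but not on symbols or measures. The $S_p$ norm of a matrix that does not define an $S_p$ operator is $\infty$.

\section{Using Triangular Projection}

We use Macaev's theorem in the following form (see Chapter III of \cite{GK}). Let $T=(T_{jk})$ be a block matrix between two orthogonal sums of Hilbert spaces, and let $x_j,y_k$ be real numbers. Deleting the blocks with $x_j>y_k$, or those with $x_j\ge y_k$, increases $\|T\|_{S_p}$ by at most a factor depending only on $p$.

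For a form on $\HH_a\times\HH_{a'}$, the block $T_{jk}$ will be its restriction to homogeneous polynomials of degrees $j$ and $k$. Put $u=(j+1)/(k+1)$. If $\chi$ is $C^1$ on $(0,1]$ with integrable derivative, then
$$\chi(u)\one_{u\le1}=\chi(1)\one_{u\le1}-\int_0^1\chi'(s)\one_{u\le s}\,ds .$$
Hence multiplying the blocks by $\chi(u)\one_{u\le1}$, or by $\chi(u)\one_{u<1}$, is a bounded operation on $S_p$.

We first check that the choice of inner product does not matter. Call a sequence $\phi(n)>0$, $n\ge0$, \emph{regular of order $s$} if $n^{-s}\phi(n)=c_0+c_1/n+O(n^{-2})$ with $c_0>0$. Set
$$H^\phi_b(f,g)=\sum_n\phi(n)\langle (fg)_n,b_n\rangle_{L^2(\partial\B)}.$$

\begin{lemma}\label{regular}
If $\phi$ and $\psi$ are regular of the same order, then $\|H_b^\phi\|_{S_p}\approx\|H_b^\psi\|_{S_p}$.
\end{lemma}
\begin{proof}
We have $\phi(n)/\psi(n)=c+c'/(n+1)+\varepsilon_n$ with $\sum|\varepsilon_n|<\infty$. Multiplication of the blocks by
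$$\frac1{j+k+1}=\int_0^1r^jr^k\,dr\qquad\text{or by}\qquad \one_{j+k=n}=\frac1{2\pi}\int_0^{2\pi}e^{i(j+k-n)\vartheta}\,d\vartheta$$
is a contraction on $S_p$. So multiplication by $\phi(j+k)/\psi(j+k)$ is bounded, and we may exchange $\phi$ and $\psi$.
\end{proof}

\begin{lemma}\label{split}
Let $\Gamma_{jk}$ be the blocks of the form $\langle fg,b\rangle_d$ on $\HH_d\times\HH_d$, and let $U$ be the triangular matrix with blocks $\one_{j\le k}\,u^{(a-d)/2}\,\Gamma_{jk}$. For every $a'\ge a$, the form $H_b$ on $\HH_a\times\HH_{a'}$ satisfies $\|H_b\|_{S_p}\approx\|U\|_{S_p}$.
\end{lemma}
\begin{proof}
Let $s=d-(a+a')/2$. By Lemma \ref{regular} we may use the weight $\phi(n)=(n+2)^s$. Identify $\HH_a$ and $\HH_{a'}$ with $\HH_d$ by the diagonal isometries. The form then has blocks
$$(j+1)^{(a-d)/2}(k+1)^{(a'-d)/2}(j+k+2)^{s}\,\Gamma_{jk}.$$
The part with $j\le k$ has blocks $(1+u)^sU_{jk}$, and both $(1+u)^s$ and $(1+u)^{-s}$ are allowed as $\chi$. Thus $\|U\|_{S_p}\lesssim\|H_b\|_{S_p}$, and this part has norm $\lesssim\|U\|_{S_p}$.

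Since $\Gamma$ is symmetric, the transpose of the part with $j>k$ has blocks $\one_{u<1}u^{(a'-a)/2}(1+u)^sU_{jk}$. As $a'\ge a$, its norm is also $\lesssim\|U\|_{S_p}$.
\end{proof}

Let $m\ge1$ be an integer with $\gamma=2m+a>d$, and put $d\nu=t^\gamma d\lambda$. For holomorphic $h$ define a form on $\HH_a\times\HH_\gamma$ by
$$\Pi_h(f,g)=\int_\B fg\,\overline h\,d\nu .$$
For polynomials $f,g$ the integral is taken term by term in the expansion of $h$. If $\Pi_h$ is bounded, then taking $f=1$ shows that $h\in L^2(\nu)$.

\begin{theorem}\label{half}
If $a\le a'$, $b(0)=0$ and $h=R^mb$, then $\|H_b\|_{S_p}\approx\|\Pi_h\|_{S_p}$.
\end{theorem}
\begin{proof}
Integration in polar coordinates gives $\Pi_h=H_b^\phi$, where $\phi(n)=c\,n^m\Gamma(n+d)/\Gamma(n+\gamma)$ for $n\ge1$ and $\phi(0)=1$. This sequence is regular of order $m+d-\gamma=d-(a+\gamma)/2$. By Lemma \ref{regular}, $\Pi_h$ has norm comparable to that of $H_b$ on $\HH_a\times\HH_\gamma$. By Lemma \ref{split}, the second index can be changed from $\gamma$ to $a'$.
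\end{proof}

\section{Representing the Embeddings on a Tree}

Let $\rho(z,w)=|1-\langle z,w\rangle|$. Recall from Chapter 5 of \cite{Rudin} that $\rho^{1/2}$ obeys the triangle inequality on $\overline\B$. Also $2\rho(z,w)\ge\max(t(z),t(w),|z-w|^2)$.

Fix a system of dyadic cubes on $\partial\B$ \cite{HK}. This is a sequence of successively finer Borel partitions, beginning with $\{\partial\B\}$, and a number $\delta\in(0,1)$. A cube $Q$ of generation $j$ has size $\ell(Q)=\delta^j$ and lies between two $\rho$-balls about a point $\zeta_Q$ with radii comparable to $\ell(Q)$. For $d=1$ we take the half-open dyadic arcs. We write $P\subset Q$ when $P$ is $Q$ or one of its descendants. Define
$$\widehat Q=\{r\zeta:\zeta\in Q,\ 0<1-r\le\ell(Q)\},\qquad W_Q=\{r\zeta:\zeta\in Q,\ \delta\ell(Q)<1-r\le\ell(Q)\},$$
and $z_Q=(1-\ell(Q))\zeta_Q$. The sets $W_Q$ partition $\B$, have bounded Bergman diameter, and satisfy $\lambda(W_Q)\approx1$. For $z\in\widehat Q$ we have $\rho(z,z_Q)\approx\ell(Q)\approx t(z_Q)$.

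Let $\mu$ be a finite positive measure on $\B$. Say that $Q$ has \emph{index} $k\in\mathbb Z$ if $2^k<\mu(\widehat Q)\le2^{k+1}$. A cube of index $k$ cannot contain two disjoint cubes of index $k$. So a maximal cube of index $k$, together with all its descendants of index $k$, is a nested family in consecutive generations. We call such a family $C$ a \emph{chain}. It is finite, because $\mu$ is a finite measure on the open ball. Every cube with $\mu(\widehat Q)>0$ lies in exactly one chain.

We write $k(C)$ for the index of $C$ and $\widehat C$ for its largest box, and we set
$$\theta_C=\sum_{Q\in C}\frac{\mu(\widehat Q)}{\ell(Q)^a},\qquad [\mu]_{a,p}=\Big(\sum_C\theta_C^{p/2}\Big)^{1/p}.$$
If $\mu$ is infinite, put $[\mu]_{a,p}=\infty$. When $a\neq0$, the terms of $\theta_C$ are comparable to a geometric progression, so
\begin{equation}\label{boxes}
[\mu]_{a,p}^p\approx\sum_Q\bigg(\frac{\mu(\widehat Q)}{\ell(Q)^a}\bigg)^{p/2}\qquad(a\ne0).
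\end{equation}
Cutting where a mass halves is a familiar device for weighted Hardy operators; see \cite{AJPR,EHL} for Schatten class results on the half-line and on trees. The next lemma is a version, for an arbitrary measure, of the estimates of Rochberg and Semmes for nearly weakly orthonormal sequences \cite{RS}.

\begin{lemma}\label{nwo}
For each chain $C$, let $E_C$ be a finite-dimensional Hilbert space and let $K_C:E_C\to L^2(\mu)$ satisfy $|K_Cx|\le2^{-k(C)/2}\|x\|\one_{\widehat C}$. For scalars $s_C$, put $K=\sum s_CK_C$ on $\bigoplus E_C$.
\begin{enumerate}[(a)]
\item If $p\le2$, then $\|K\|_{S_p}^p\le\sum|s_C|^p\|K_C\|_{S_p}^p$.
\item If $p\ge2$, then $\|K\|_{S_p}\lesssim\|s\|_{\ell^p}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $s$ is finitely supported. Part (a) is the $(p/2)$-triangle inequality applied to $KK^*=\sum|s_C|^2K_CK_C^*$.

For (b), write $K_Cx(z)=\langle x,v_C(z)\rangle$ with $\|v_C(z)\|\le2^{-k(C)/2}\one_{\widehat C}(z)$. Then $\|K_C\|_{S_2}^2\le2$, which settles $p=2$. Since $K$ is linear in $s$, complex interpolation reduces us to the case $q=p/2\ge2$.

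For $n\ge0$, let $\mathcal C_n(C)$ be the set of chains $C'$ with $\widehat{C'}\subset\widehat C$ and $k(C')=k(C)-n$. Distinct chains of the same index have disjoint largest boxes. Hence $\mathcal C_n(C)$ has at most $2^{n+1}$ elements, and for fixed $n$ these sets are pairwise disjoint. Moreover
$$K^*K=G_0+\sum_{n\ge1}(G_n+G_n^*),\qquad G_n=\sum_C\ \sum_{C'\in\mathcal C_n(C)}\overline{s_C}\,s_{C'}K_C^*K_{C'} .$$
For $C'\in\mathcal C_n(C)$ we have $\|K_C^*K_{C'}\|_{S_2}\le\int\|v_C\|\|v_{C'}\|\,d\mu\le2\cdot2^{-n/2}$.

The sum over $C$ defining $G_n$ is an orthogonal direct sum. Bound the $S_q$ norm of each summand by its $S_2$ norm, and then use H\"older's inequality and the Cauchy--Schwarz inequality:
\begin{align*}
\|G_n\|_{S_q}^q&\lesssim\sum_C|s_C|^q\Big(2^{-n}\sum_{C'\in\mathcal C_n(C)}|s_{C'}|^2\Big)^{q/2}\\
&\lesssim\sum_C|s_C|^q\Big(2^{-n}\sum_{C'\in\mathcal C_n(C)}|s_{C'}|^{2q}\Big)^{1/2}\le2^{-n/2}\|s\|_{\ell^p}^p .
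\end{align*}
Summing over $n$ gives $\|K^*K\|_{S_q}\lesssim\|s\|_{\ell^p}^2$.
\end{proof}

Call a family of measurable functions $(u_Q)$ \emph{admissible} if $|u_Q|\le\one_{\widehat Q}$ and the oscillation of $u_Q$ on $\widehat P$ is at most $(\ell(P)/\ell(Q))^{1/2}$ for each proper descendant $P$ of $Q$.

\begin{lemma}\label{model}
If $(u_Q)$ is admissible, then the operator $A\xi=\sum_Q\xi_Q\ell(Q)^{-a/2}u_Q$ from $\ell^2$ to $L^2(\mu)$ satisfies $\|A\|_{S_p}\lesssim[\mu]_{a,p}$.
\end{lemma}
\begin{proof}
Let $A_C$ be the restriction of $A$ to $\ell^2(C)$, and let $k=k(C)$. By the Cauchy--Schwarz inequality, $|A_C\xi|\le\theta_C^{1/2}2^{-k/2}\|\xi\|\one_{\widehat C}$. So Lemma \ref{nwo}(b) gives the result for $p\ge2$.

For $p<2$ it suffices, by Lemma \ref{nwo}(a), to prove $\|A_C\|_{S_p}\lesssim\theta_C^{1/2}$. If $a\ne0$, the norms of the columns of $A_C$ are dominated by a geometric progression with largest term $\lesssim\theta_C^{1/2}$, and we are done.

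Let $a=0$ and $C=\{Q_1\supset\dots\supset Q_n\}$, so that $\theta_C\approx n2^k$. Put $D_j=\widehat Q_j\setminus\widehat Q_{j+1}$ for $j<n$, and $D_n=\widehat Q_n$. With $c_i=u_{Q_i}(z_{Q_n})$, write
$$u_{Q_i}=c_i\one_{\widehat Q_i}+v_i .$$
The function $v_i$ vanishes off $\widehat Q_i$, and $|v_i|\le2\delta^{(j-i)/2}$ on $D_j$ for $j\ge i$. Therefore $\sum_i\|v_i\|^2_{L^2(\mu)}\lesssim2^k$. The operator with columns $v_i$ has rank at most $n$, so its trace norm is $\lesssim(n2^k)^{1/2}$.

The operator with columns $\one_{\widehat Q_i}$ is $\xi\mapsto\sum_j\one_{D_j}\sum_{i\le j}\xi_i$. This is a triangular projection of the rank one operator $\xi\mapsto(\sum_i\xi_i)\one_{\widehat Q_1}$, whose norm is $(n\mu(\widehat Q_1))^{1/2}$. By Macaev's theorem its $S_p$ norm is $\lesssim(n2^k)^{1/2}$. Since $|c_i|\le1$, the proof is complete.
\end{proof}

To pass to holomorphic functions we need some facts about kernels. Put
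$$\Lambda(z,w)=\frac{\rho(z,w)^2}{t(z)t(w)}\ge1 .$$
This is an increasing function of the Bergman distance, and $t(z)/t(w)\le4\Lambda(z,w)$. Call a sequence $(w_i)$ \emph{sparse} if it has a bounded number of points in each Bergman ball of radius one. A sequence with one point in each $W_Q$ is sparse, with a uniform bound. Comparing volumes, a sparse sequence satisfies
\begin{equation}\label{count}
\#\{i:\Lambda(z,w_i)\le x\}\lesssim x^d\quad(x\ge1),\qquad\sum_i\Lambda(z,w_i)^{-M}\lesssim1\quad(M>d).
\end{equation}

Suppose that $s$ is real, $M>0$ and $2M-s>d$. For every sparse sequence, the map
\begin{equation}\label{atoms}
\xi\mapsto\sum_i\xi_i\,t(w_i)^{M-s/2}(1-\langle\,\cdot\,,w_i\rangle)^{-M}
\end{equation}
is bounded from $\ell^2$ to $\HH_s$, and for a suitable sparse sequence it is onto. Indeed, its adjoint is $f\mapsto(t(w_i)^{M-s/2}Df(w_i))$, where $D$ is a diagonal isomorphism of $\HH_s$ onto the Bergman space $\HH_{2M-s}$. The two assertions are thus the usual sampling inequalities for that space \cite{CR,ZZ,Zhu}.

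Fix an integer $N\ge6d+2|a|+2$ and put
$$\kappa_w(z)=\bigg(\frac{t(w)}{1-\langle z,w\rangle}\bigg)^N.$$
Then $|\kappa_w|\le2^N$, and $|\kappa_{z_Q}|\approx1$ on $\widehat Q$. If $w\in W_{Q_0}$, define $E(Q,w)$ to be $\widehat Q$ when $\ell(Q)=\ell(Q_0)$, to be $W_Q$ when $\ell(Q)>\ell(Q_0)$, and to be empty otherwise. For fixed $w$ these sets form a finite partition of $\B$.

\begin{lemma}\label{kernel}
There is a constant $c>0$ such that, for any points $w_Q\in\B$, the family
$$c\,\Lambda(z_Q,w_Q)^{N/2}\,\kappa_{w_Q}\one_{E(Q,w_Q)}$$
is admissible.
\end{lemma}
\begin{proof}
Write $w=w_Q$ and let $z\in E(Q,w)$. Then $t(w)\lesssim\ell(Q)$, and one of $t(z)$, $t(w)$ is comparable to $\ell(Q)$. So both $\rho(z,w)$ and $\rho(z_Q,w)$ are $\gtrsim\ell(Q)\approx\rho(z,z_Q)$, and the triangle inequality makes them comparable. Hence $t(w)/\rho(z,w)\lesssim\Lambda(z_Q,w)^{-1/2}$, which is the size bound.

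The oscillation bound is trivial unless $E(Q,w)=\widehat Q$. In that case let $y,z\in\widehat P$ with $P\subset Q$, so that $\rho(y,z)\lesssim\ell(P)$. Then
$$|\langle z-y,w\rangle|\le|\langle z-y,z\rangle|+|z-y|\,|w-z|\lesssim\ell(P)+\ell(P)^{1/2}\rho(z,w)^{1/2}.$$
The right side is $\lesssim(\ell(P)/\ell(Q))^{1/2}\rho(z,w)$. Since $\rho(y,w)\approx\rho(z,w)$, it follows that $|\kappa_w(z)-\kappa_w(y)|\lesssim(\ell(P)/\ell(Q))^{1/2}|\kappa_w(z)|$.
\end{proof}

The next lemma supplies the lower bounds, both here and in Section 4.

\begin{lemma}\label{test}
There are functions
\begin{equation}\label{fC}
f_C=\sum_{Q\in C}x_Q\,\ell(Q)^{-a/2}\kappa_{z_Q},\qquad\sum_{Q\in C}|x_Q|^2=1,
\end{equation}
such that every operator $T:\HH_a\to L^2(\mu)$ satisfies
$$[\mu]_{a,p}\lesssim\|T\|_{S_p}+\Big(\sum_C\|f_C-Tf_C\|_{L^2(\mu)}^p\Big)^{1/p}.$$
\end{lemma}
\begin{proof}
We choose $f_C$ and a cube $Q_C\in C$ so that
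\begin{equation}\label{large}
|f_C|^2\gtrsim2^{-k(C)}\theta_C\quad\text{on }\widehat{Q_C}.
\end{equation}
Suppose first that $a=0$ and that $C$ has $n$ elements. Let $Q_C$ be the smallest one. Choose $x_Q$ of modulus $n^{-1/2}$ so that $x_Q\kappa_{z_Q}(z_{Q_C})>0$. Then $f_C(z_{Q_C})\gtrsim n^{1/2}$. By Lemma \ref{kernel} with $w_Q=z_Q$, the oscillation of $f_C$ on $\widehat{Q_C}$ is $\lesssim n^{-1/2}\sum_{j\ge0}\delta^{j/2}$. So \eqref{large} holds once $n$ exceeds a fixed constant.

For shorter chains, and for all chains when $a\ne0$, take $Q_C\in C$ with $\ell(Q_C)^{-a}$ as large as possible and put $f_C=\ell(Q_C)^{-a/2}\kappa_{z_{Q_C}}$. Again \eqref{large} holds.

Let $g_C=2^{-k(C)/2}\one_{\widehat{Q_C}}\,f_C/|f_C|$. Then $\|g_C\|_{L^2(\mu)}^2\le2$, and by \eqref{large},
\begin{equation}\label{pair}
\theta_C^{1/2}\lesssim\langle f_C,g_C\rangle_{L^2(\mu)}\le|\langle Tf_C,g_C\rangle_{L^2(\mu)}|+\sqrt2\,\|f_C-Tf_C\|_{L^2(\mu)}.
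\end{equation}
Let $(e_C)$ be the standard basis of $\ell^2$. The chains are disjoint, so by \eqref{atoms} the operator $F:e_C\mapsto f_C$ is bounded. Given a finitely supported sequence $s$, let $Ke_C=s_Cg_C$. Lemma \ref{nwo}, with $E_C=\mathbb C$ and the conjugate exponent $p'$, gives $\|K\|_{S_{p'}}\lesssim\|s\|_{\ell^{p'}}$. Therefore
$$\Big|\sum_C\overline{s_C}\langle Tf_C,g_C\rangle\Big|=|\operatorname{tr}(K^*TF)|\lesssim\|s\|_{\ell^{p'}}\|T\|_{S_p}.$$
Thus the sequence $\langle Tf_C,g_C\rangle$ has $\ell^p$ norm $\lesssim\|T\|_{S_p}$, and \eqref{pair} finishes the proof.
\end{proof}

\begin{theorem}\label{embed}
Let $a$ be real and $1<p<\infty$. For every positive measure $\mu$ on $\B$, the embedding $J_\mu:\HH_a\to L^2(\mu)$ satisfies $\|J_\mu\|_{S_p}\approx[\mu]_{a,p}$.
\end{theorem}
\begin{proof}
Both sides are infinite if $\mu$ is, so let $\mu$ be finite. The lower bound for $\|J_\mu\|_{S_p}$ is Lemma \ref{test} with $T=J_\mu$.

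For the upper bound, choose a sparse sequence such that $V\xi=\sum_i\xi_it(w_i)^{-a/2}\kappa_{w_i}$ maps $\ell^2$ onto $\HH_a$. Then $V$ has a bounded right inverse, so it is enough to estimate $J_\mu V$.

For each $Q$, list the indices $i$ as $i(Q,1),i(Q,2),\dots$ in order of increasing $\Lambda(z_Q,w_i)$. Write $w_{Q,r}=w_{i(Q,r)}$ and $\Lambda_{Q,r}=\Lambda(z_Q,w_{Q,r})$. By \eqref{count}, $r\lesssim\Lambda_{Q,r}^d$. Define
$$u_{Q,r}=r^2\Lambda_{Q,r}^{d+1}\bigg(\frac{\ell(Q)}{t(w_{Q,r})}\bigg)^{a/2}\kappa_{w_{Q,r}}\one_{E(Q,w_{Q,r})},\qquad(V_r\xi)_Q=\Lambda_{Q,r}^{-d-1}\xi_{i(Q,r)} .$$
The scalar factor in $u_{Q,r}$ is $\lesssim\Lambda_{Q,r}^{3d+1+|a|/2}\le\Lambda_{Q,r}^{N/2}$. By Lemma \ref{kernel}, each family $(u_{Q,r})_Q$ is a fixed multiple of an admissible family. By Lemma \ref{model}, the corresponding operator $A_r$ has $\|A_r\|_{S_p}\lesssim[\mu]_{a,p}$. By \eqref{count} for the sequence $(z_Q)$, the operators $V_r$ are uniformly bounded on $\ell^2$.

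The sets $E(Q,w_i)$ partition $\B$ for each $i$, so
$$J_\mu V\xi=\sum_{r\ge1}r^{-2}A_rV_r\xi$$
for finitely supported $\xi$. The identity extends to all $\xi$, because convergence in $\HH_a$ implies pointwise convergence. Hence $\|J_\mu V\|_{S_p}\lesssim[\mu]_{a,p}$.
\end{proof}

\begin{remark}
Chains cannot be dispensed with when $a=0$. If $\mu$ is a unit mass at a point of $W_Q$, with $Q$ in generation $n\ge1$, then $\|J_\mu\|_{S_p}^p\approx n^{p/2}$. The right side of \eqref{boxes} would be $n+1$.
\end{remark}

\begin{remark}\label{endpoint}
Theorem \ref{embed} fails for $p=1$. Take $d=1$, $a=0$, and unit masses at $w_j=1-2^{-j}$, $1\le j\le n$. The chains have length and mass $\lesssim n2^{-i}$, $i=0,1,\dots$, so $[\mu]_{0,1}\lesssim n$. With the Dirichlet kernel $1-\log(1-z\overline w)$, the matrix of $J_\mu J_\mu^*$ is $1+\min(i,j)\log2+O(2^{-|i-j|})$. The eigenvalues of $[\min(i,j)]$ are comparable to $n^2/r^2$, $1\le r\le n$. It follows that $\|J_\mu\|_{S_1}\gtrsim n\log n$ for large $n$.
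\end{remark}

\section{Schatten-class Hankel Forms}

In this section $m$ is an integer with
\begin{equation}\label{m}
mp>d\qquad\text{and}\qquad\gamma=2m+a>d .
\end{equation}
As before $d\nu=t^\gamma d\lambda$. For holomorphic $h$ put $d\mu=|h|^2d\nu$ and $\beta_Q=\sup_{W_Q}t^m|h|$. Note that $\mu(W_Q)\lesssim\beta_Q^2\ell(Q)^a$.

We begin with the classical necessary condition. It comes from evaluating the form on squares of kernels, as in \cite{JPR} and the last section of \cite{LR}.

\begin{lemma}\label{besov}
We have $\|\beta\|_{\ell^p}\lesssim\|\Pi_h\|_{S_p}$.
\end{lemma}
\begin{proof}
Let $r=d+1$, $M=(\gamma+r)/2$, and $\mathcal D=(R+\gamma)\cdots(R+\gamma+r-1)$. Put $e_w=(1-\langle\,\cdot\,,w\rangle)^{-M}$. Expanding in homogeneous polynomials gives $\Pi_h(e_w,e_w)=c\,\overline{\mathcal Dh(w)}$ with $c>0$. Hence
$$\Pi_h\big(t(w)^{M-a/2}e_w,\ t(w)^{M-\gamma/2}e_w\big)=c\,t(w)^{m+r}\,\overline{\mathcal Dh(w)} .$$
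Choose any points $w_Q\in W_Q$. By \eqref{atoms} with $s=a$ and $s=\gamma$, the values at $w=w_Q$ form the diagonal of a matrix with $S_p$ norm $\lesssim\|\Pi_h\|_{S_p}$. So they have $\ell^p$ norm $\lesssim\|\Pi_h\|_{S_p}$, and therefore
$$\int|t^{m+r}\mathcal Dh|^pd\lambda\lesssim\|\Pi_h\|_{S_p}^p.$$
Since $mp>d$, the left side is comparable to $\int|t^mh|^pd\lambda$, by the description of weighted Bergman spaces in terms of derivatives (Chapter 2 of \cite{Zhu}). The last integral dominates $\sum\beta_Q^p$ by the sub-mean value property.
\end{proof}

Let $P_\nu$ be the orthogonal projection of $L^2(\nu)$ onto its holomorphic functions. Then
\begin{equation}\label{proj}
\Pi_h(f,g)=\langle g,P_\nu(\overline fh)\rangle_{L^2(\nu)},\qquad\|\overline fh\|_{L^2(\nu)}=\|f\|_{L^2(\mu)} .
\end{equation}
So $\Pi_h$ differs from the embedding only by this projection, and we must estimate what the projection removes.

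We use Berndtsson's form of the Donnelly--Fefferman estimate \cite{Bern}. Let $\varphi$ be plurisubharmonic on $\B$, let $\psi$ be smooth and strictly plurisubharmonic with $-e^{-\psi}$ plurisubharmonic, and let $0<\epsilon<1$. Then for every $\overline\partial$-closed $(0,1)$-form $\eta$ the equation $\overline\partial v=\eta$ has a solution with
$$\int|v|^2e^{\epsilon\psi-\varphi}dV\le C_\epsilon\int|\eta|^2_{i\partial\overline\partial\psi}\,e^{\epsilon\psi-\varphi}dV,$$
provided the right side is finite. Take $\psi=-\log t$ and $\varphi=s\psi$, where $s\ge0$ and $s-\epsilon=\gamma-d-1$, and take $\eta=\overline\partial(\overline fh)$. For $h$ bounded and $f$ holomorphic near $\overline\B$ this gives
\begin{equation}\label{dbar}
\|(I-P_\nu)(\overline fh)\|_{L^2(\nu)}^2\lesssim\int|\widetilde\nabla f|^2d\mu,\qquad|\widetilde\nabla f|^2=t\,\big(|\nabla f|^2-|Rf|^2\big).
\end{equation}

\begin{lemma}\label{error}
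Let $h$ be bounded and let $f_C$ be as in \eqref{fC}. For each $\varepsilon>0$ there is a constant $M_\varepsilon$, independent of $h$, such that
$$\sum_C\Big(\int|\widetilde\nabla f_C|^2d\mu\Big)^{p/2}\le\varepsilon\,[\mu]_{a,p}^p+M_\varepsilon\|\beta\|_{\ell^p}^p .$$
\end{lemma}
\begin{proof}
Since $|w|^2-|\langle z,w\rangle|^2\le2\rho(z,w)$, differentiation gives $|\widetilde\nabla\kappa_{z_Q}|\lesssim\tau_Q$, where
$$\tau_Q(z)=|\kappa_{z_Q}(z)|\bigg(\frac{t(z)}{\rho(z,z_Q)}\bigg)^{1/2}\lesssim\min\bigg(\frac{t(z)}{\ell(Q)},\frac{\ell(Q)}{t(z)}\bigg)^{1/2}.$$
A chain has at most one cube in each generation, so $\sum_{Q\in C}\tau_Q\lesssim1$. By the Cauchy--Schwarz inequality, $|\widetilde\nabla f_C|^2\lesssim\sum_{Q\in C}|x_Q|^2\ell(Q)^{-a}\tau_Q$. Hence
$$\int|\widetilde\nabla f_C|^2d\mu\lesssim\max_{Q\in C}\omega_Q,\qquad \omega_Q=\ell(Q)^{-a-1/2}\int|\kappa_{z_Q}|\,t^{1/2}d\mu .$$

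Split the last integral over the sets $E(P,z_Q)$. By Lemma \ref{kernel},
$$\omega_Q\lesssim\sum_P\Lambda(z_P,z_Q)^{-N/2+|a|+1/2}\,y_P,\qquad y_P=\ell(P)^{-a-1/2}\int_{\widehat P}t^{1/2}d\mu .$$
The exponent of $\Lambda$ is less than $-2d$, and $p/2>1/2$. So by \eqref{count} this matrix is bounded on $\ell^{p/2}$. It remains to estimate $\sum y_P^{p/2}$.

If $a=0$ and $p\le2$, we use $y_P\lesssim\sum_{Q\subset P}(\ell(Q)/\ell(P))^{1/2}\beta_Q^2$. Raising each term to the power $p/2$ and summing over the ancestors of each $Q$ gives $\sum y_P^{p/2}\lesssim\|\beta\|_{\ell^p}^p$.

In every other case $\sum_P(\mu(\widehat P)/\ell(P)^a)^{p/2}\lesssim[\mu]_{a,p}^p$. This is \eqref{boxes} if $a\ne0$, and it is immediate if $p\ge2$. Separate the first $n$ generations below $P$ from the rest of $\widehat P$:
$$y_P\lesssim\delta^{n/2}\,\frac{\mu(\widehat P)}{\ell(P)^a}+\delta^{-n|a|}\sum_{Q\subset P,\ \ell(Q)>\delta^n\ell(P)}\beta_Q^2 .$$
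In the last sum, the number of terms is bounded in terms of $n$, and each $Q$ occurs for at most $n$ cubes $P$. Taking $n$ large proves the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $a\le a'$ be real, let $1<p<\infty$, and let $m$ satisfy \eqref{m}. For $b$ holomorphic on $\B$, put $d\mu_b=|R^mb|^2t^{2m+a}d\lambda$. Then the Hankel form $H_b$ on $\HH_a\times\HH_{a'}$ is in $S_p$ if and only if $[\mu_b]_{a,p}<\infty$. In fact
$$\|H_b\|_{S_p}\approx|b(0)|+\|J_{\mu_b}\|_{S_p}\approx|b(0)|+[\mu_b]_{a,p}.$$
\end{theorem}
\begin{proof}
The constant term of $b$ contributes a rank one form, and $|H_b(1,1)|\approx|b(0)|$. So we may assume $b(0)=0$. By Theorems \ref{half} and \ref{embed}, it is enough to prove that
$$\|\Pi_h\|_{S_p}\approx\|J_\mu\|_{S_p},\qquad d\mu=|h|^2d\nu,$$
for every holomorphic $h\not\equiv0$. The bound $\|\Pi_h\|_{S_p}\lesssim\|J_\mu\|_{S_p}$ follows from \eqref{proj}.

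For the converse, suppose first that $h$ is bounded. We have $\nu(\widehat Q)\approx\ell(Q)^\gamma$, so the chains of $\nu$ have bounded length and $[\nu]_{a,p}^p\approx\sum_j\delta^{j(mp-d)}<\infty$. Since $\mu\le\|h\|_\infty^2\nu$, Theorem \ref{embed} shows that $[\mu]_{a,p}$ is finite.

The map $v\mapsto\overline{v/h}$ is an isometry of $L^2(\nu)$ onto $L^2(\mu)$. Define a linear operator $T:\HH_a\to L^2(\mu)$ by
$$Tf=\overline{P_\nu(\overline fh)/h}.$$
By \eqref{proj}, $\|T\|_{S_p}\approx\|\Pi_h\|_{S_p}$, and $\|f-Tf\|_{L^2(\mu)}=\|(I-P_\nu)(\overline fh)\|_{L^2(\nu)}$. Applying Lemma \ref{test}, the estimate \eqref{dbar}, Lemma \ref{error} and Lemma \ref{besov} in turn, we get
$$[\mu]_{a,p}^p\lesssim(1+M_\varepsilon)\|\Pi_h\|_{S_p}^p+\varepsilon\,[\mu]_{a,p}^p ,$$
with an implied constant independent of $\varepsilon$. For small $\varepsilon$ the last term can be absorbed. By Theorem \ref{embed}, $\|J_\mu\|_{S_p}\lesssim\|\Pi_h\|_{S_p}$.

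For general $h$, let $h^r(z)=h(rz)$ with $0<r<1$. Then $\Pi_{h^r}(f,g)=\Pi_h(f^r,g^r)$, so $\|\Pi_{h^r}\|_{S_p}\le\|\Pi_h\|_{S_p}$. By what we have proved, the operators $f\mapsto h^rf$ from $\HH_a$ to $L^2(\nu)$ have $S_p$ norm $\lesssim\|\Pi_h\|_{S_p}$. If this bound is finite, they converge weakly to $f\mapsto hf$ as $r\to1$. The $S_p$ norm is lower semicontinuous under weak convergence, and the limit operator has the same singular values as $J_\mu$.
\end{proof}

\section{Particular Spaces}

\begin{theorem}\label{cases}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item On the Dirichlet space of the disk, the form $\langle fg,b\rangle$ is in $S_p$ if and only if the measure $|b'|^2dA$ is finite and its chains satisfy
$$\sum_C\Big(\sum_{I\in C}\int_{\widehat I}|b'|^2dA\Big)^{p/2}<\infty .$$
\item Let $m$ be an integer with $mp>d$ and $2m+1>d$. On the Drury--Arveson space, the form $\langle fg,b\rangle$ is in $S_p$ if and only if
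$$\sum_Q\bigg(\frac1{\ell(Q)}\int_{\widehat Q}|R^mb|^2(1-|z|^2)^{2m-d}dV\bigg)^{p/2}<\infty .$$
\item For any real $\alpha\le\alpha'$, the matrix \eqref{matrix} is in $S_p$ if and only if $b=\sum(n+1)^{\alpha+\alpha'}\overline{c_n}z^n$ is holomorphic in the disk and $[\mu_b]_{2\alpha+1,p}<\infty$.
\item For $d=1$ and $a\ge0$, the operator $T_g$ on $\HH_a$ is in $S_p$ if and only if $[\mu]_{a,p}<\infty$, where $d\mu=|g'|^2(1-|z|^2)^adA$.
\end{enumerate}
\end{theorem}
\begin{proof}
The usual Dirichlet and Drury--Arveson inner products are given by regular sequences, so Lemma \ref{regular} allows us to use them.

For (a), apply Theorem \ref{main} with $a=a'=0$ and $m=1$. Since $\|zF\|_{L^2(dA)}\approx\|F\|_{L^2(dA)}$ for holomorphic $F$, the measures $|zb'|^2dA$ and $|b'|^2dA$ give embeddings with comparable $S_p$ norms. Now use Theorem \ref{embed}.

Part (b) is Theorem \ref{main} with $a=a'=1$, together with \eqref{boxes}. In (c), the matrix is that of $H_b$ in the bases of normalized monomials, and it can be bounded only if $c_n$ has polynomial growth. Part (d) follows from Theorem \ref{embed}, because $\|T_gf\|_{\HH_a}\approx\|f\|_{L^2(\mu)}$.
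\end{proof}

\begin{remark}
For $p\le1$, only constant $g$ give $T_g\in S_p$ \cite{PP}. Part (d) therefore completes the description of the Schatten class integration operators on these spaces. When $p=2$, the sum in (a) is comparable to $\int|b'|^2\log(e/t)\,dA$, which is the Hilbert--Schmidt condition of \cite{ARSW11}.
\end{remark}

\begin{remark}
Theorem \ref{main} shows where the Besov criterion stops. Recall that $b\in B_p$ means $t^mR^mb\in L^p(\lambda)$, or equivalently $\beta\in\ell^p$. This is always necessary, by Theorem \ref{half} and Lemma \ref{besov}. In the other direction,
$$\frac{\mu_b(\widehat Q)}{\ell(Q)^a}\lesssim\sum_{n\ge0}\delta^{na}\sum_{P\subset Q,\ \ell(P)=\delta^n\ell(Q)}\beta_P^2 ,$$
and the inner sum has $\lesssim\delta^{-nd}$ terms. Using subadditivity for $p\le2$ and H\"older's inequality for $p>2$, we find that $b\in B_p$ is sufficient when $a>0$ and $p(d-a)<2d$.

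If $a>0$ and $p(d-a)\ge2d$, then $B_p\not\subset\HH_a$ \cite{ZZ}. Some symbols in $B_p$ then have $\mu_b(\B)=\infty$, so that $H_b(1,\cdot)$ is unbounded. Thus on the Drury--Arveson space with $d\ge2$, the criterion of Peller's theorem holds for $1<p<2d/(d-1)$ and for no larger $p$. Beyond that point it must be replaced by Theorem \ref{cases}(b).
\end{remark}

\end{document}
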